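# A direct computation of the cohomology of stable graph complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov and Willwacher attach an unstable and a stable graph complex to a properad which receives a morphism from the properad of homotopy Lie bialgebras, and they prove that the two differ by Kontsevich's graph complex. We give a short proof of this theorem in its full generality, including the description of the connecting homomorphism by oriented graphs. It rests on two vanishing results, each proven by contracting a single edge. The comparison theorems for stable ribbon graph complexes follow.

## 1. Introduction

### 1.1. On three graph complexes

Ribbon graphs compute the cohomology of moduli spaces of curves, while ordinary graphs govern the deformations of the $E_d$ operads. Merkulov and Willwacher [MW1] linked the two through a third complex, that of stable ribbon graphs. Their construction applies to a large class of properads.

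Fix $c,d\in\mathbb Z$ and put $N=c+d$. The properad $\mathcal Holieb_{c,d}$ is freely generated by (skew)symmetric corollas $\mu_{m,n}$ with $m\ge1$ outputs and $n\ge 1$ inputs, $m+n\ge3$, of degree $1+c(1-m)+d(1-n)$. Its differential splits a corolla in all ways into two corollas joined by one edge. Let $\mathcal T_d$ be the properad spanned by the unit and a copy of the bracket $\mu_{1,2}$, in which all compositions of brackets vanish.

Consider a morphism $f:\mathcal Holieb_{c,d}\to\mathcal P$ to an augmented dg properad $\mathcal P=\mathbb K\oplus\bar{\mathcal P}$, subject to two conditions.

* **(A1)** $\mathcal P$ has a complete descending filtration by subcomplexes, compatible with compositions, such that $\mathcal F^1\mathcal P=\bar{\mathcal P}$ and $f(\mu_{m,n})\in\mathcal F^{m+n-2}\mathcal P$.
* **(A2)** There is a morphism $\varepsilon:\mathcal P\to\mathcal T_d$ of augmented dg properads which kills $\mathcal F^2\mathcal P$ and sends $e:=f(\mu_{1,2})$ to the bracket.

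The standing assumptions of [MW1, §6.1] imply these conditions. They also prescribe the whole quotient $\mathcal P/\mathcal F^2\mathcal P$, which we shall not need.

The universal example is the completion $\mathcal U$ of $\mathcal Holieb_{c,d}$ in which $\mu_{m,n}$ has weight $m+n-2$. This is the genus completion, because a graph of genus $g$ with $m+n$ legs has weight $m+n-2+2g$. Every $f$ as above extends to a filtered morphism $\hat f:\mathcal U\to\mathcal P$ over $\mathcal T_d$.

To $f$ one associates morphisms of complexes
$$
\mathcal P\mathsf{GC}\xrightarrow{\ i\ }\mathsf s\mathcal P\mathsf{GC}\xrightarrow{\ \pi\ }\mathsf{fcGC}_N .
$$
These are, respectively, the deformation complex of $f$, the stable $\mathcal P$-graph complex, and Kontsevich's complex of all connected graphs. The definitions are recalled in §2, as is the map $F$ from the oriented graph complex $\mathsf{GC}^{or}_{N+1}$ to $\mathcal U\mathsf{GC}[1]$.

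### 1.2. The Comparison Theorems

The following is the main result of [MW1], Theorem 6.2.1 there.

**1.2.1. Theorem.** *Assume* (A1) *and* (A2).

(i) *There is a long exact sequence*
$$
\cdots\to H^p(\mathcal P\mathsf{GC})\xrightarrow{i_*}H^p(\mathsf s\mathcal P\mathsf{GC})\xrightarrow{\pi_*}H^p(\mathsf{fcGC}_N)\xrightarrow{\partial_{\mathcal P}}H^{p+1}(\mathcal P\mathsf{GC})\to\cdots
$$

(ii) *There is an isomorphism $\Phi$, independent of $\mathcal P$ and preserving the loop order, such that $\partial_{\mathcal P}$ is the composition*
$$
H^p(\mathsf{fcGC}_N)\xrightarrow{\ \Phi\ }H^p(\mathsf{GC}^{or}_{N+1})\xrightarrow{F_*}H^{p+1}(\mathcal U\mathsf{GC})\xrightarrow{\hat f_*}H^{p+1}(\mathcal P\mathsf{GC}).
$$

The principal application is to the properad $\mathcal RGra_d$ of connected ribbon graphs, completed with respect to the number of edges. The ribbon graph complexes $\mathsf{RGC}_{c,d}\subset\mathsf{sRGC}_{c,d}$ are defined in [MW1, §§4–5] by three choices of $f$. Each sends the bracket to the graph with two vertices and one edge.

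* For the differential $\delta$, with any $c,d$, all other generators go to zero.
* For $\delta+\Delta_1$, with $(c,d)=(0,0)$, the cobracket goes to the graph with one vertex and one edge, and the higher generators go to zero.
* For $\delta+\Delta_3$, with $(c,d)=(0,1)$, each $\mu_{m,2}$ with $m$ odd goes to a sum of two-vertex graphs with $m$ edges, and the other generators go to zero.

**1.2.2. Theorem** ([MW1, Theorems 1.3.1 and 1.3.2]). *For all $c,d$,*
$$
H(\mathsf{sRGC}_{c,d},\delta)\cong H(\mathsf{RGC}_{c,d},\delta)\oplus H(\mathsf{GC}^2_{c+d}).
$$
*For $(d,D)=(0,\delta+\Delta_1)$ and $(d,D)=(1,\delta+\Delta_3)$ there are long exact sequences*
$$
\cdots\to H^p(\mathsf{RGC}_{0,d},D)\to H^p(\mathsf{sRGC}_{0,d},D)\to H^p(\mathsf{GC}^2_d)\to H^{p+1}(\mathsf{RGC}_{0,d},D)\to\cdots
$$

### 1.3. On the proof and on earlier work

The proof in [MW1] constructs a twisted operad $\mathcal PGraphs$ and shows that it is a model of the $N$-Poisson operad. It then applies Willwacher's computation of the deformation complex of that operad, and returns to $\mathsf s\mathcal P\mathsf{GC}$ through two hairy graph complexes. For part (ii) it also identifies the polydifferential operad of $\mathcal U$ with a resolution of the quadratic BV operad.

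None of these objects appears below. We work in $\mathsf s\mathcal P\mathsf{GC}$ itself, and the sequence in (i) is simply that of the pair $\mathcal P\mathsf{GC}\subset\mathsf s\mathcal P\mathsf{GC}$. The main observation is that an input of a hyperedge decorated by $\ker\varepsilon$ already behaves like an external vertex, so that no external vertices have to be introduced.

The elementary moves we use have precedents.

* The cancellation of bivalent vertices in §3.1 goes back to the study of Kontsevich's graph operad and graph complex, see [LV] and [Wi1, Proposition 3.4]. It is applied at external vertices in [MW1, §6.3].
* The closest earlier result known to us is Wolff's direct proof that $\pi$ is a quasi-isomorphism when $\mathcal P$ is the Lie operad [Wo1, Theorem 6.2]. A related argument with distinguished edges appears in [Wo2].
* The filtration in §3.2 adapts an idea from the proof of [Wi2, Theorem 2], which [MW1] also invokes. Variants occur in [Kh, Appendix A] and [Fr].

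An isomorphism $H(\mathsf{fcGC}_N)\cong H(\mathsf{GC}^{or}_{N+1})$ was first found in [Wi2], and other proofs are given in [Z, Me, MWW]. The last two also use oriented graphs with two kinds of vertices. We do not assume this isomorphism; it comes out of the proof.

### 1.4. Some notation

The ground field $\mathbb K$ has characteristic zero, and differentials have degree $+1$. Graph complexes consist of series of graphs, and the word "spanned" is used in this sense. The loop order of a connected graph is $\#E-\#V+1$, and a superscript $\geq1$ denotes the part of positive loop order. The subcomplex $\mathsf{GC}^2_N\subset \mathsf{fcGC}_N$ is spanned by graphs whose vertices are at least bivalent. The complex $\mathsf{GC}^{or}_{N+1}$ is spanned by connected directed graphs without directed cycles, again with at least bivalent vertices.

## 2. Complexes of hypergraphs

Sections 2.1 and 2.2 spell out the definitions of [MW1, §5]. Replacing $\mathcal P$ by its degree shift $\mathcal P\{c\}$ changes none of the complexes, so we assume that $(c,d)=(0,N)$.

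### 2.1. Hypergraphs

A *hypergraph* has a finite non-empty set of vertices and a finite set of hyperedges. Each hyperedge is decorated by an element of some $\bar{\mathcal P}(m,n)$ with $m,n\geq1$. Its $n$ inputs are attached to vertices, not necessarily distinct, and its $m$ outputs are free and symmetrized. The *valence* of a vertex is the number of inputs attached to it.

A hypergraph with decorations $x_j$ has degree $N(\#V-1)+\sum_j|x_j|$. Signs follow the Koszul rule, with vertices treated as symbols of degree $N$.

The space $\mathsf s\mathcal P\mathsf{GC}$ is spanned by connected hypergraphs. More precisely, it is the product, over connected undecorated hypergraphs, of the completed tensor products of the spaces of decorations, taken modulo automorphisms.

A *star* is a connected hypergraph with one hyperedge and only univalent vertices. The subspace $\mathcal P\mathsf{GC}$ is spanned by the stars and by the single vertex $\bullet$, which represents the unit of $\mathcal P$. The map $i$ is the inclusion.

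### 2.2. The differential

The pre-Lie product $\Gamma_1\circ\Gamma_2$ is the sum over all ways to replace a vertex $v$ of $\Gamma_1$ by $\Gamma_2$. Each input formerly attached to $v$ is either attached to a vertex of $\Gamma_2$, or composed in $\mathcal P$ with an output of $\Gamma_2$. Each output is used at most once.

Let $\Gamma_1,\Gamma_2\ne\bullet$. Call a term a *wedge* if all inputs at $v$ are attached to one and the same vertex of $\Gamma_2$. The wedges are the one-point unions of $\Gamma_1$ and $\Gamma_2$, so they cancel in the graded commutator $[\Gamma_1,\Gamma_2]$.

In particular, the bracket of two stars just composes an input of one with an output of the other. Thus the stars form the convolution Lie algebra of properadic deformation theory [MV], with arity $(1,1)$ included. The morphism $f$ is a Maurer–Cartan element $\gamma=\sum\gamma_{m,n}$ in it, where $\gamma_{m,n}$ is $\pm\frac1{m!\,n!}$ times the star decorated by $f(\mu_{m,n})$. The differential of $\mathsf s\mathcal P\mathsf{GC}$ is
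$$
\delta=d_{\mathcal P}+[\gamma,\ \cdot\ ].
$$
It converges by (A1). It preserves $\mathcal P\mathsf{GC}$, as $\delta\bullet=\sum(n-1)\gamma_{m,n}$. For $\Gamma\neq\bullet$, the terms of $\delta\Gamma$ are of three kinds.

* **(D1)** Apply $d_{\mathcal P}$ to a decoration.
* **(D2)** Compose an output of $\Gamma$ with an input of $f(\mu_{m,n})$, and attach the other $n-1$ inputs to new univalent vertices.
* **(D3)** Replace a vertex of $\Gamma$ by $\gamma_{m,n}$, omitting the wedges.

For $\mathcal P=\mathcal T_N$, hypergraphs are ordinary graphs, with loops and multiple edges allowed, and one obtains $\mathsf{fcGC}_N$. The surjection $\pi$ applies $\varepsilon$ to all decorations.

### 2.3. Two quoted facts

Both of the following are also quoted in [MW1]. Neither is used in §3 or in the proof of Theorem 1.2.1(i).

**(F1)** [Wi1, Proposition 3.4]. *The inclusion $\mathsf{GC}^2_N\subset\mathsf{fcGC}_N$ is a quasi-isomorphism.* In particular, $H(\mathsf{fcGC}_N)$ vanishes in loop order zero.

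**(F2)** [MW2, Theorem 1.2.1]. *Let $F:\mathsf{GC}^{or}_{N+1}\to\mathcal U\mathsf{GC}[1]$ attach input and output legs to a graph in all ways which turn every vertex into a generator $\mu_{m,n}$. Then $F$ is a quasi-isomorphism up to the single class $\sum(m+n-2)\gamma_{m,n}$.*

The exceptional class has loop order zero, $F$ preserves the loop order, and $\mathsf{GC}^{or}_{N+1}$ contains no trees. Hence (F2) gives
$$
F_*:H^p(\mathsf{GC}^{or}_{N+1})\xrightarrow{\ \cong\ }H^{p+1}(\mathcal U\mathsf{GC}^{\ge1}).\tag{1}
$$
This identification is already part of the statement of the theorem in [MW1]. We use it only to rewrite our answer in terms of oriented graphs.

### 2.4. Two standard reductions

*Filtering.* A complex with a complete filtration $C=\mathcal F^0\supset\mathcal F^1\supset\cdots$ is acyclic if its associated graded is acyclic. Indeed, a primitive of a cocycle can be constructed order by order.

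*Marking.* Suppose that every graph in a complex $C$ has a finite non-empty set of *sites*, and that each term of the differential identifies the sites of a graph with those of the resulting graph. Let $C'$ be spanned by graphs with one marked site, the differential carrying the mark along. Averaging over all markings and forgetting the mark are chain maps $C\to C'\to C$ whose composition is the identity. So $C$ is acyclic if $C'$ is.

We shall mark only when the differential consists of vertex splittings and possibly $d_{\mathcal P}$. It then squares to zero on $C'$ for the usual reason: two new edges can be created in two orders, which give opposite signs.

## 3. Two vanishing results

### 3.1. First step: the kernel of $\pi$ reduces to stars

Put $K=\ker\pi$ and $K_0=K\cap\mathcal P\mathsf{GC}$.

**3.1.1. Proposition.** *The complex $K/K_0$ is acyclic.*

*Proof.* By (A2) we have $\bar{\mathcal P}=\mathbb Ke\oplus\ker\varepsilon$. Both summands are subcomplexes, as $e$ is closed. Call a hyperedge a *plain edge* if it is decorated by $e$, and *special* if it is decorated by an element of $\ker\varepsilon$. Then $K$ is spanned by the hypergraphs with a special hyperedge.

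Define a *site* to be an input of a special hyperedge which is attached to a vertex of valence at least two. By connectedness, a hypergraph in $K$ has no site exactly when it is a star. So $K/K_0$ is spanned by the hypergraphs with at least one site.

Give a hypergraph with decorations in $\mathcal F^{p_1}\mathcal P,\dots,\mathcal F^{p_k}\mathcal P$ the filtration degree $\sum_j(p_j-1)\geq0$, as in [MW1, §6.3]. This filtration is complete. A term of (D2) or (D3) in which $f(\mu_{m,n})$ is composed with $r\ge0$ old hyperedges raises it by at least
$$
r+(m+n-3).
$$
Such a term survives in the associated graded only if $r=0$ and $m+n=3$. If $r=0$ and $n=1$, it is a wedge and has been omitted. The induced differential $\delta_0$ is therefore $d_{\mathcal P}$ plus the sum of all splittings of a vertex into two vertices joined by a plain edge, where each of the two receives at least one of the old inputs.

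These operations preserve the sites. We may thus pass to the complex $C'$ of hypergraphs with a marked site $s$.

Let $\sigma$ be the term of $\delta_0$ which separates $s$ from all other inputs at its vertex $v$. It inserts a bivalent vertex $u$ and a plain edge:
$$
\sigma:\qquad \boxed{x}\overset{s}{-\!\!\!-\!\!\!-}v\quad\longmapsto\quad\boxed{x}\overset{s}{-\!\!\!-\!\!\!-}u\overset{e}{-\!\!\!-\!\!\!-}v .
$$
Let $B\subset C'$ be spanned by the hypergraphs in which $s$ is attached to a bivalent vertex $u$, and $u$ is joined by a plain edge to a vertex of valence at least two. Let $A$ be spanned by all other hypergraphs, so that $C'=A\oplus B$. The map $\sigma:C'\to B$ is bijective, its inverse being the contraction of that edge. We claim that
$$
(\delta_0-\sigma)A\subset A,\qquad\qquad \delta_0\sigma=\sigma^2-\sigma\delta_0.\tag{2}
$$

For the first claim, note that $d_{\mathcal P}$ preserves $A$. Suppose that a splitting of $\Gamma$ lies in $B$. If the plain edge at $u$ is the new edge, the splitting is $\sigma\Gamma$. Otherwise $u$ and this edge were already present in $\Gamma$. The other end of the edge was not univalent there, since univalent vertices are never split. Hence $\Gamma\in B$.

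For the second claim, the only splitting of the vertex $u$ of $\sigma\Gamma$ is $\sigma^2\Gamma$. The remaining vertices and the special hyperedges of $\sigma\Gamma$ are those of $\Gamma$, with an end of the new edge taking the place of $s$ at $v$. Applying $\delta_0$ to them gives $-\sigma\delta_0\Gamma$. The sign arises because $u$ and the new edge have total degree $N+(1-N)=1$.

Now let $z=a+\sigma b$ be a cocycle, with $a\in A$ and $b\in C'$. By (2),
$$
0=\delta_0z=(\delta_0-\sigma)a+\sigma(z-\delta_0b).
$$
The first summand lies in $A$ and the second in $B$, so both vanish. As $\sigma$ is injective, $z=\delta_0b$. $\square$

### 3.2. Second step: the universal example

Take $\mathcal P=\mathcal U$. Colour the vertices of a hypergraph black, and draw each decoration as a graph of white corollas. Then $\mathsf s\,\mathcal U\mathsf{GC}$ becomes the space of all series of connected directed graphs, with outgoing legs and without directed cycles, such that

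* a black vertex has no incoming edges and no legs;
* a white vertex has an incoming edge, has an outgoing edge or a leg, and is at least trivalent, legs included.

Call these graphs *admissible*. Legs are not counted as edges. The differential and the map $\pi$ preserve the loop order of an admissible graph.

**3.2.1. Proposition.** *The complex $\mathsf s\,\mathcal U\mathsf{GC}^{\ge1}$ is acyclic.*

*Proof.* Filter first by the number of black vertices plus the number of legs. This number is preserved by (D1) and raised by (D2). A term of (D3) raises it unless $n=1$ and all $m$ outputs are composed with inputs.

On the associated graded, the differential therefore splits a vertex $x$ into
$$
x'\longrightarrow x'',
$$
where $x'$ has the colour of $x$ and $x''$ is white. Every distribution of the edges and legs of $x$ which gives an admissible graph occurs once, with coefficient $\pm1$. We identify $x$ with $x''$ and regard $x'$ as the new vertex.

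Call a vertex a *fork* if it has at least two outgoing edges. A graph of positive loop order has a fork. Otherwise every vertex would have at most one outgoing edge and some vertex would have none, giving $\#E\le\#V-1$.

The *core* of a graph consists of its forks and of all vertices reachable from them by directed paths. A splitting affects it in one of two ways.

* If $x'$ receives no outgoing edge of $x$, then the forks and the reachability relation among the old vertices do not change. The core stays the same, except that it may gain $x'$.
* If $x'$ receives an outgoing edge of $x$, then $x'$ is a fork, and everything formerly reachable from $x$ is reachable from $x'$. The core loses nothing and gains $x'$.

So we may filter a second time, by the size of the core. The induced differential $\delta_0$ consists of the splittings in which $x'$ lies outside the core. They are all of the first kind. In particular, they preserve the set of *minimal* forks, that is, forks not reachable from another fork. This set is non-empty, as there are no directed cycles. Take the minimal forks as sites, and pass to the complex $C'$ of graphs with a marked minimal fork $v$.

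Call $v$ *bare* if it is white, has exactly one incoming edge, and has no legs. Write $C'=A\oplus B$, where $v$ is bare in $B$ and not bare in $A$.

For $\Gamma\in A$, let $\sigma\Gamma$ be the splitting of $v$ in which $v''$ receives all outgoing edges, and $v'$ receives all incoming edges and legs. This graph is admissible because $v$ is a fork and is not bare. The vertex $v'$ lies outside the core because $v$ is minimal. So $\sigma\Gamma$, taken with its sign, is a term of $\delta_0\Gamma$.

It is the only term which lies in $B$. Indeed, splitting another vertex does not make $v$ bare. In a splitting of $v$ occurring in $\delta_0$, all outgoing edges go to $v''$, and $v''$ is bare only if everything else goes to $v'$. Hence
$$
(\delta_0-\sigma)A\subset A.\tag{3}
$$

The map $\sigma:A\to B$ is bijective. To see this, let $v$ be bare and let $u\to v$ be its incoming edge. By minimality $u$ is not a fork, so this is the only edge leaving $u$, and contracting it creates no directed cycle. Give the merged vertex the colour of $u$. The resulting graph is admissible, and the merged vertex is a minimal fork. It is not bare: either $u$ is black, or $u$ is at least trivalent and so has a leg or a second incoming edge. Up to sign, this contraction is inverse to $\sigma$.

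Now let $z=a+\sigma b$ be a cocycle, with $a,b\in A$. By (3), the cocycle $z-\delta_0b$ lies in $A$, and the $B$-component of its differential is $\sigma(z-\delta_0b)$. This must vanish, so $z=\delta_0b$. $\square$

## 4. Proofs of the Comparison Theorems

### 4.1. Proof of Theorem 1.2.1(i)

The subcomplex $L=\pi(\mathcal P\mathsf{GC})$ of $\mathsf{fcGC}_N$ has a basis consisting of $\bullet$ and $\delta\bullet$, the graph with two vertices and one edge. So $L$ is acyclic. Applying Proposition 3.1.1 to the exact sequence
$$
0\to K/K_0\to\mathsf s\mathcal P\mathsf{GC}/\mathcal P\mathsf{GC}\xrightarrow{\ \pi\ }\mathsf{fcGC}_N/L\to0,
$$
we obtain
$$
H(\mathsf s\mathcal P\mathsf{GC}/\mathcal P\mathsf{GC})\cong H(\mathsf{fcGC}_N/L)\cong H(\mathsf{fcGC}_N).
$$
Under this identification, the long exact sequence of the pair $\mathcal P\mathsf{GC}\subset\mathsf s\mathcal P\mathsf{GC}$ is the required one, with maps $i_*$ and $\pi_*$. $\square$

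**4.1.1. Remark.** One may prefer to adjoin the unit to the deformation complex as the generator of rescalings, with differential $\pm\sum(n-m)\gamma_{m,n}$. The theorem is not affected. In either convention $K_0$ is a subcomplex with a two-dimensional acyclic quotient, so the cohomology is $H(K_0)$.

### 4.2. Proof of Theorem 1.2.1(ii)

Applying $\hat f$ to all decorations gives a morphism of pairs
$$
(\mathsf s\,\mathcal U\mathsf{GC},\ \mathcal U\mathsf{GC})\longrightarrow(\mathsf s\mathcal P\mathsf{GC},\ \mathcal P\mathsf{GC})
$$
which commutes with the projections to $\mathsf{fcGC}_N$. By naturality of the connecting homomorphism,
$$
\partial_{\mathcal P}=\hat f_*\circ\partial_{\mathcal U}.\tag{4}
$$

The long exact sequence for $\mathcal U$ decomposes by loop order. In loop order zero, $H(\mathsf{fcGC}_N)$ vanishes by (F1). In positive loop order, $H(\mathsf s\,\mathcal U\mathsf{GC})$ vanishes by Proposition 3.2.1. Therefore
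$$
\partial_{\mathcal U}:H^p(\mathsf{fcGC}_N)\longrightarrow H^{p+1}(\mathcal U\mathsf{GC}^{\ge1})
$$
is an isomorphism preserving the loop order. By (1), so is $\Phi:=F_*^{-1}\circ\partial_{\mathcal U}$. Equation (4) now reads $\partial_{\mathcal P}=\hat f_*\circ F_*\circ\Phi$. $\square$

### 4.3. Proof of Theorem 1.2.2

The number of edges is additive under compositions in $\mathcal RGra_d$, and the only connected ribbon graph without edges is the unit. For each of the three morphisms of §1.2, $f(\mu_{m,n})$ is zero or has $m+n-2$ edges. So (A1) holds. Condition (A2) holds with $\varepsilon$ the projection onto the span of the unit and the graph with two vertices and one edge. Theorem 1.2.1(i) and (F1) now give a long exact sequence in all three cases.

It remains to show that $\partial_{\mathcal P}=0$ when $f$ kills every generator except the bracket. A graph in $\mathcal U\mathsf{GC}^{\ge1}$ has a fork. This fork is white, because the black vertices of a star are univalent. It is thus a generator with at least two outputs, and $f$ kills it. Hence $\hat f$ annihilates $\mathcal U\mathsf{GC}^{\ge1}$, and $\partial_{\mathcal P}=0$ by (4). The long exact sequence breaks into short exact sequences of vector spaces, which gives the direct sum decomposition. $\square$
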